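\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{xmpl}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lcr}{\lambda_{cr}}
\newcommand{\ncr}{\nu_{cr}}
\newcommand{\td}{\tau_\Delta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{Domains of Attraction and Absorption Parameters of\\ Quasistationary Distributions for Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Ari and Jiang classified the quasistationary distributions (QSDs) of an irreducible absorbed Markov chain according to whether the moment generating function (MGF) of the absorption time is finite or infinite. In the infinite regime they proved convergence to the minimal QSD, assuming positive recurrence and a finitely supported initial distribution. We remove both assumptions. Whenever the minimal QSD exists in this regime, convergence holds in a weighted mean, and we characterize the initial distributions for which it does. Under a return condition it holds along a set of times of density one, and with uniform aperiodicity added it holds in the ordinary sense. Neither condition can be dropped. In both regimes, for uniformly aperiodic chains and all parameters in the interval of existence found by Ben-Ari and Jiang, the conditioned laws approach the QSDs with parameter $\lambda$ if and only if the survival probability has exponential rate $\lambda$. This determines all domains of attraction for random walks absorbed outside a half-line, and answers two questions of Pollett. Finally, the sets that occur as the set of absorption parameters of a chain are exactly the bounded analytic subsets of $(0,\infty)$.
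\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Assumptions and Definitions}
Write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Let ${\bf X}=(X_n:n\in\Z_+)$ be a Markov chain on $S\cup\{\Delta\}$, where $S$ is countable and $\Delta$ is absorbing. Its transition function is $p$. In matrix products, $p$ stands for the restriction to $S$. The $\ell^1$ norm is denoted by $\|\cdot\|$, and $\dist$ is the corresponding distance. Put
\[
\tau_x=\inf\{n\ge1:X_n=x\},\qquad \sigma_x=\inf\{n\ge0:X_n=x\}.
\]
Two hypotheses are in force throughout.
\begin{description}
\item[HD-1.] $E_x[e^{\beta\td}]<\infty$ for some $\beta>0$ and $x\in S$.
\item[HD-2.] On $S$, the matrix $p$ is irreducible and aperiodic.
\end{description}
For an initial distribution $\mu$ on $S$, let
\[
c_n=P_\mu(\td>n),\qquad \mu_n=P_\mu(X_n\in\cdot\mid\td>n)=\mu p^n/c_n .
\]

\begin{defn}
A probability measure $\nu$ on $S$ is a \emph{QSD with absorption parameter} $\lambda>0$ if $\nu p=e^{-\lambda}\nu$. The convex set of these measures is denoted by $\cQ_\lambda$. The \emph{domain of attraction} of $\nu$ is the set of $\mu$ with $\|\mu_n-\nu\|\to0$.
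\end{defn}

We use the terminology of Ben-Ari and Jiang \cite{BJ}. The critical parameter
\[
\lcr=\sup\{\beta:E_x[e^{\beta\td}]<\infty\}\in(0,\infty)
\]
does not depend on $x$, and $\cQ_\lambda$ is empty for $\lambda>\lcr$. The elements of $\cQ_{\lcr}$ are called \emph{minimal}. A parameter $\lambda\in(0,\lcr]$ is in the \emph{finite} or the \emph{infinite MGF regime} according as $E_x[e^{\lambda\td}]$ is finite or infinite. The Green's function $G^\beta=\sum_{n\ge0}e^{\beta n}p^n$ satisfies
\begin{equation}\label{eq:green}
E_x[e^{\beta\td}]=1+(e^\beta-1)G^\beta\one(x).
\end{equation}
With $x\to\infty$ meaning that $x$ leaves every finite set, and $\inf\emptyset=\infty$, let
\[
\lambda_0=\inf\{\beta\in(0,\lcr):\lim_{x\to\infty}E_x[e^{\beta\td}]=\infty\}.
\]
Our starting point is the following.

\begin{thm}[{\cite[Theorems 2.1 and 2.7, Corollary 2.9]{BJ}}]\label{th:BJ}~
\begin{enumerate}
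\item Let $\lcr$ be in the infinite MGF regime. A minimal QSD exists if and only if $E_x[e^{\lcr(\td\wedge\tau_x)}]<\infty$ for some $x$. It is then unique, and is denoted by $\ncr$. If moreover
\begin{equation}\label{eq:pos}
E_x[\tau_xe^{\lcr\tau_x},\ \tau_x<\td]<\infty\quad\text{for some }x,
\end{equation}
then $\ncr$ attracts every finitely supported $\mu$.
\item Let $\lambda$ be in the finite MGF regime. Every element of $\cQ_\lambda$ is a mixture of those elements of $\cQ_\lambda$ that are pointwise limits of $G^\lambda(x_n,\cdot)/G^\lambda\one(x_n)$ along sequences $x_n\to\infty$.
\item $\cQ_\lambda\neq\emptyset$ for all $\lambda\in(\lambda_0,\lcr]$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:pos} is $R$-positive recurrence. It underlies the general convergence theory from Seneta and Vere-Jones \cite{SV} to Champagnat and Villemonais \cite{CV}. We determine what remains of convergence without it, for arbitrary initial distributions, and we extend convergence to the parameters in part 3.

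The results involve three conditions on $\mu$:
\begin{align}
&c_{n+1}/c_n\to e^{-\lambda},\label{eq:ratio}\\
&c_n^{1/n}\to e^{-\lambda},\label{eq:root}\\
&E_\mu[e^{\beta\td}]<\infty\quad\text{for all }\beta<\lcr.\label{eq:light}
\end{align}
Every finitely supported $\mu$ satisfies \eqref{eq:light}. Two more hypotheses on the chain, a return condition and uniform aperiodicity, are assumed only where stated.
\begin{description}
\item[HD-R.] There are $o\in S$ and $\beta\in[0,\lcr)$ with $\inf_{x\in S}E_x[e^{\beta\sigma_o},\ \sigma_o<\td]>0$.
\item[HD-U.] There is $d\in\N$ with $\inf_{x\in S}\min\{p^d(x,x),p^{d+1}(x,x)\}>0$.
\end{description}
Since $G^\beta(x,o)=E_x[e^{\beta\sigma_o},\sigma_o<\td]\,G^\beta(o,o)$, the inequality in {\bf HD-R} is equivalent to $\inf_xG^\beta(x,o)>0$. Hypothesis {\bf HD-U} is equivalent to Kesten's condition \cite[(1.5)]{Kesten}, and holds for every lazy chain.

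\subsection{Preliminary Results}
\begin{lem}\label{lem:prelim}~
\begin{enumerate}
\item If $\dist(\mu_n,\cQ_\lambda)\to0$ then \eqref{eq:ratio} holds, and \eqref{eq:ratio} implies \eqref{eq:root}.
\item {\bf HD-R} holds if $\{x\in S:p(x,\Delta)>0\}$ is finite. It also holds if $\lambda_0<\lcr$.
\item Under {\bf HD-R}, condition \eqref{eq:light} is equivalent to \eqref{eq:root} with $\lambda=\lcr$.
\end{enumerate}
\end{lem}
\begin{proof}
1. This follows from $c_{n+1}/c_n=\|\mu_np\|$.

2. In the first case the chain visits the finite set before absorption, and from each of its points it can reach any given $o$. So we may take $\beta=0$.

In the second case choose $\lambda_0<\beta'<\beta<\lcr$. By \eqref{eq:green}, $V=G^{\beta'}\one$ tends to infinity. With $C=(1-e^{\beta'-\beta})^{-1}$,
\[
G^\beta V=\sum_{n\ge0}\sum_{k=0}^ne^{\beta(n-k)+\beta'k}p^n\one\le CG^\beta\one .
\]
Hence the finite set $F=\{V\le2C\}$ satisfies $G^\beta(x,F)\ge\frac12G^\beta\one(x)\ge\frac12$ for all $x$. Since $G^\beta(x,o)\ge G^\beta(x,y)p^j(y,o)$ for all $y$ and $j$, irreducibility gives $\inf_xG^\beta(x,o)>0$.

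3. By supermultiplicativity, $\rho=\lim p^n(o,o)^{1/n}$ exists and $p^n(o,o)\le\rho^n$. Clearly $\rho\le e^{-\lcr}$. With $\kappa=\inf_xG^\beta(x,o)$,
\[
\kappa P_o(\td>n)\le\sum_{j\ge0}e^{\beta j}p^{n+j}(o,o)\le\frac{\rho^n}{1-e^\beta\rho},
\]
so $\rho=e^{-\lcr}$. Thus $\liminf c_n^{1/n}\ge e^{-\lcr}$ for every $\mu$. Condition \eqref{eq:light} says that $\limsup c_n^{1/n}\le e^{-\lcr}$.
\end{proof}

\section{Results: Discrete-Time}
The results are grouped as follows.
\begin{itemize}
\item Section \ref{sec:inf} removes \eqref{eq:pos} and the finite support from Theorem \ref{th:BJ}-1. Section \ref{sec:srlp} records consequences for renewal sequences. The proofs are in Section \ref{sec:pfinf}.
\item Section \ref{sec:fin} strengthens Theorem \ref{th:BJ}-3 from existence to convergence, and determines the possible sets of absorption parameters. The proofs are in Section \ref{sec:pffin}.
\end{itemize}

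\subsection{Infinite MGF Regime}\label{sec:inf}
In this regime the weights $w_n=e^{\lcr n}c_n$ have a divergent sum, by \eqref{eq:green}. We say that a nonnegative sequence $z_n$ tends to zero \emph{in weighted mean} if
\[
\sum_{n\le N}w_nz_n\Big/\sum_{n\le N}w_n\longrightarrow0 .
\]

\begin{thm}\label{th:main}
Let $\lcr$ be in the infinite MGF regime, and suppose that $\ncr$ exists. Fix $o\in S$, let $\mu$ be any initial distribution, and put $\gamma_n=P_\mu(\sigma_o>n\mid\td>n)$.
\begin{enumerate}
\item $\|\mu_n-\ncr\|\to0$ in weighted mean if and only if $\gamma_n\to0$ in weighted mean. This holds for every finitely supported $\mu$.
\item If \eqref{eq:light} holds, then along a set of times of density one,
\[
\mu_n(y)/\mu_n(o)\to\ncr(y)/\ncr(o)\quad\text{for all }y\in S.
\]
\item $\|\mu_n-\ncr\|\to0$ if and only if $(\mu_n)$ is tight and \eqref{eq:ratio} holds with $\lambda=\lcr$.
\item Under \eqref{eq:pos}, $\|\mu_n-\ncr\|\to0$ if and only if $\gamma_n\to0$. This holds for every finitely supported $\mu$.
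\end{enumerate}
\end{thm}

In particular, existence and convergence are equivalent, with no further hypothesis.

\begin{cor}\label{cor:dich}
Let $\lcr$ be in the infinite MGF regime and let $\mu$ be finitely supported. If a minimal QSD exists, then $\|\mu_n-\ncr\|\to0$ in weighted mean. Otherwise $\mu_n(y)\to0$ in weighted mean for every $y\in S$.
\end{cor}

The return condition prevents mass from escaping, and gives stronger modes of convergence.

\begin{thm}\label{th:return}
Let $\lcr$ be in the infinite MGF regime and assume {\bf HD-R}. Then $\ncr$ exists, and for every initial distribution $\mu$:
\begin{enumerate}
\item $\|\mu_n-\ncr\|\to0$ along a set of times of density one if and only if \eqref{eq:light} holds.
\item $\|\mu_n-\ncr\|\to0$ if and only if \eqref{eq:ratio} holds with $\lambda=\lcr$.
\item Under {\bf HD-U}, $\|\mu_n-\ncr\|\to0$ if and only if \eqref{eq:light} holds.
\end{enumerate}
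\end{thm}

We add three remarks.
\begin{enumerate}
\item Theorem \ref{th:main}-4 contains the convergence statement of Theorem \ref{th:BJ}-1, and gives the whole domain of attraction under the same hypotheses.
\item Deleting \eqref{eq:pos} from Theorem \ref{th:BJ}-1 gives a false statement. In Example \ref{ex:one}, $\mu$ is a point mass, absorption occurs from one state and $\lambda_0=0$, but $\mu_n$ has no limit. Thus the exceptional times in Theorem \ref{th:return}-1 are needed, and so is {\bf HD-U} in part 3.
\item In Example \ref{ex:two}, $\mu$ is a point mass, $\ncr$ exists and {\bf HD-U} holds, but $\mu_n\to0$ pointwise along a set of upper density one. Thus {\bf HD-R} cannot be replaced by the existence of $\ncr$. Nor can the weights in Theorem \ref{th:main}-1 be replaced by constants.
\end{enumerate}

\subsection{Connection with Ratio Limit Theorems}\label{sec:srlp}
Let $f$ be a probability distribution on $\N$ whose support has greatest common divisor one. Its renewal sequence $u$ is defined by $u=\delta_0+f*u$. Orey \cite{Orey} showed that the strong ratio limit property of a recurrent chain reduces to $u_{n+1}/u_n\to1$. Kingman and Orey \cite{KO} proved this under uniform aperiodicity, and an example of Dyson shows that it can fail in general \cite[Section I.10]{Chung}. Our proofs rest on two weaker properties which always hold.

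\begin{cor}\label{cor:renewal}
For every such $f$, we have $\sum_{n\le N}|u_n-u_{n+1}|=o(\sum_{n\le N}u_n)$, and $u_{n+1}/u_n\to1$ along a set of density one.
\end{cor}

Aaronson \cite{A1} calls the first property \emph{smoothness}, and shows that it is equivalent to rational weak mixing of the Markov shift. Our weighted mean is modelled on his notion. He proves smoothness under conditions on the tail of $f$, and records the general case as open in \cite{A2}. We do not know of an earlier proof.

\subsection{Finite MGF Regime}\label{sec:fin}
The next theorem applies to the whole interval in Theorem \ref{th:BJ}-3, whichever regime its endpoint is in.

\begin{thm}\label{th:all}
Assume {\bf HD-U} and let $\lambda\in(\lambda_0,\lcr]$. For every initial distribution $\mu$,
\[
\dist(\mu_n,\cQ_\lambda)\to0\quad\Longleftrightarrow\quad-\frac1n\ln P_\mu(\td>n)\to\lambda .
\]
For $\lambda=\lcr$, both conditions are equivalent to \eqref{eq:light}.
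\end{thm}

Its scope and its relation to earlier work are as follows.
\begin{enumerate}
\item When $\cQ_\lambda$ has one element, the theorem gives its exact domain of attraction. When $\cQ_\lambda$ is larger, we do not determine which element is selected. There need not be one: Kesten \cite{Kesten} constructs a chain on $\Z$ whose conditioned laws from a point do not converge.
\item The closest results are those of Kesten \cite{Kesten} and of Foley and McDonald \cite[Section 2]{FM}. The latter give tightness and identify the limit points when $\mu$ is a point mass. They assume {\bf HD-U}, a finite MGF at the convergence parameter, and $P_x(\td>n)\to1$ as $x\to\infty$. They also prove ratio limits for certain moving starting points. We use the same binomial decomposition, which goes back to \cite{KO}, and the tightness argument of \cite{FKMP,BJ}. What is new is a necessary and sufficient condition for all $\mu$ and all $\lambda$ in the interval.
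\item Yamato \cite{Yamato} derives convergence from the analog of the stronger condition \eqref{eq:ratio}, for processes whose initial law is determined by the law of the absorption time.
\end{enumerate}

We turn to existence outside the interval $(\lambda_0,\lcr]$. Let $\Lambda=\{\lambda:\cQ_\lambda\ne\emptyset\}$. A set of reals is \emph{analytic} if it is empty or a continuous image of $\N^\N$. Borel sets are analytic, as are continuous images of Polish spaces, and every nondegenerate interval contains an analytic set that is not Borel \cite[Section 14]{Kechris}.

\begin{thm}\label{th:analytic}
Let $L>0$ and $A\subseteq(0,L]$. There is a chain satisfying {\bf HD-1,2} with $\lcr=L$ and $\Lambda=A$ if and only if $A$ is analytic. The chain can be chosen to satisfy {\bf HD-U} and to be absorbed from a single state.
\end{thm}

So $\Lambda$ need not be an interval, and a chain may have QSDs but no minimal one. Moreover, any condition built from MGFs and Green's functions at $\lambda$ by countably many arithmetic operations, suprema and limits defines a Borel set of parameters. No such condition can therefore characterize $\cQ_\lambda\neq\emptyset$ for all chains. In this sense, the search over uncountably many sequences in Theorem \ref{th:BJ}-2 cannot be avoided. Irregular dependence of positive eigenvectors on the eigenvalue was found earlier by Thomsen \cite{Thomsen}, in the setting of graph $C^*$-algebras.

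\section{Proof of the Results of Sections \ref{sec:inf} and \ref{sec:srlp}}\label{sec:pfinf}
\subsection{Renewal Theoretic Results}
Sequences indexed by $\Z_+$ are extended by zero to $\Z$, and $\nabla_kv_n=v_n-v_{n-k}$. Let $f$ and $u$ be as in Section \ref{sec:srlp}. Then $u_n\le1$ and $\sum u_n=\infty$. Also, $u$ is supermultiplicative and eventually positive. It follows that $u_n^{1/n}\to1$.

\begin{lem}\label{lem:renewal}
Let $(a_n:n\in\Z_+)$ be nonnegative and not identically zero. Let $v=a*u$, so that $v=a+f*v$.
\begin{enumerate}
\item For every $k\in\N$ and $\epsilon>0$ there is $J$ such that for all $N$,
\[
\sum_{n\le N}|\nabla_kv_n|\le J\sum_{n\le N}a_n+\epsilon\sum_{n\le N}v_n .
\]
\item If $\limsup v_n^{1/n}\le1$, then along a set of density one,
\[
v_{n+j}/v_n\to1\ \text{ for all }j\in\Z,\qquad\sup_{j\ge1}(v_{n+j}/v_n)^{1/j}\to1 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $g=(\delta_0+f)/2$. We first check the standard fact that $\|\nabla_kg^{*J}\|\to0$ as $J\to\infty$. If $f_k>0$, then $g$ is a mixture in which $(\delta_0+\delta_k)/2$ has weight $f_k$. With $Z\sim\mathrm{Bin}(J,f_k)$, unimodality of the binomial coefficients gives
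\[
\|\nabla_kg^{*J}\|\le2E\Big[2^{-Z}\max_i\binom Zi\Big]\to0 .
\]
The integers $k$ with $\|\nabla_kg^{*J}\|\to0$ form a group. It contains the support of $f$, so it is $\Z$.

Now $v=\frac12a+g*v$. Iterating,
\[
v=\frac12\sum_{j<J}g^{*j}*a+g^{*J}*v .
\]
Apply $\nabla_k$ and sum absolute values over $n\le N$. All the sequences vanish on the negative integers, so the sum is at most $J\sum_{n\le N}a_n+\|\nabla_kg^{*J}\|\sum_{n\le N}v_n$.

2. Choose $i$ with $a_i>0$. Since $v_n\ge a_iu_{n-i}$, the number $x_n=\ln v_n$ is defined for large $n$, and $x_n=o(n)$. Put $x_n=0$ when $v_n=0$. Let $\varphi(t)=e^t-1-t\ge0$. For fixed $K$ and large $n$ we have $\sum_{k\le K}f_ke^{x_{n-k}-x_n}\le1$, that is,
\[
\sum_{k\le K}f_k\,\varphi(x_{n-k}-x_n)\le\sum_{k>K}f_k+\sum_{k\le K}f_k(x_n-x_{n-k}).
\]
Average over $n\le N$. The last sum telescopes, so its average tends to zero. Letting $K\to\infty$ afterwards, we see that $\varphi(x_{n-k}-x_n)$ has Ces\`aro limit zero whenever $f_k>0$. For each $\epsilon>0$ we have $|t|\le\epsilon+C_\epsilon\varphi(t)$, so the same holds for $|x_n-x_{n-k}|$. The integers $k$ with this property again form a group. Hence $D_n=|x_{n+1}-x_n|$ has Ces\`aro limit zero.

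Fix $\epsilon>0$, and call $n$ bad if $D_n+\dots+D_{n+j-1}>\epsilon j$ for some $j\ge1$. If $N$ is large and $n\le N$, any such $j$ is at most $N$, because $\sum_{i<2j}D_i=o(j)$. Starting with the smallest, cover the bad $n\le N$ greedily by disjoint intervals $[n,n+j)$ of this kind. This shows that there are at most $\epsilon^{-1}\sum_{i<2N}D_i=o(N)$ of them.

Thus the set of $n$ with $\sup_{j\ge1}|x_{n+j}-x_n|/j>\epsilon$ has density zero. So does the set with $|x_{n-k}-x_n|>\epsilon$, for each $k$. A diagonal choice over $\epsilon$ and $k$ gives the required set.
\end{proof}

Taking $a=\delta_0$ proves Corollary \ref{cor:renewal}.

\subsection{The Last Exit Decomposition}
For the rest of this section $\lambda=\lcr$ is in the infinite MGF regime and $o\in S$ is fixed. When {\bf HD-R} is assumed, $o$ is the state appearing there. Let $Q=e^\lambda p$, and let $\hat Q$ be $Q$ with the column of $o$ replaced by zero. Define
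\[
\ell_k=\delta_o\hat Q^k,\quad b_k=\|\ell_k\|,\quad \ell=\sum_{k\ge0}\ell_k,\quad B=\sum_{k\ge0}b_k,\quad f_k=e^{\lambda k}P_o(\tau_o=k),\quad u_n=Q^n(o,o).
\]
For the initial distribution $\mu$, define
\[
m_n=\mu Q^n=w_n\mu_n,\quad v_n=m_n(o),\quad a_n=e^{\lambda n}P_\mu(\sigma_o=n),\quad d_n=w_n\gamma_n .
\]
Then $\ell(o)=1$, $u=\delta_0+f*u$, $v=a*u$ and $a_{n+1}\le e^\lambda d_n$. By {\bf HD-2}, the support of $f$ has greatest common divisor one. We write $A_N,V_N,W_N$ for the sums of $a_n,v_n,w_n$ over $n\le N$. Splitting paths at their last visit to $o$ shows that
\begin{equation}\label{eq:LE}
m_n-\sum_{k=0}^nv_{n-k}\ell_k\quad\text{is a nonnegative measure of mass }d_n .
\end{equation}
The next lemma restates the existence part of Theorem \ref{th:BJ}-1. We include the proof because we need it for every $o$.

\begin{lem}\label{lem:exist}
We have $\sum f_k\le1$ and $\ell Q\le\ell$. A minimal QSD exists if and only if $B<\infty$. In that case $\sum f_k=1$, $\ell Q=\ell$ and $\ncr=\ell/B$.
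\end{lem}
\begin{proof}
Since $G^\beta(o,o)<\infty$ for $\beta<\lambda$, we have $\sum f_k\le1$. From the definitions,
\begin{equation}\label{eq:ell}
\ell Q=\ell-\Big(1-\sum_kf_k\Big)\delta_o .
\end{equation}
For $\mu=\delta_o$, \eqref{eq:LE} gives $B\sum u_n=\sum w_n=\infty$. So $B<\infty$ forces $\sum f_k=1$, and then $\ell/B\in\cQ_\lambda$.

Conversely, let $\nu\in\cQ_\lambda$. Iterating $\nu=\nu(o)\delta_o+\nu\hat Q$ gives $\nu\ge\nu(o)\ell$. As $\nu(o)>0$, we get $B<\infty$. The nonnegative measure $\nu-\nu(o)\ell$ is then $Q$-invariant and vanishes at $o$, so it is zero.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $\ncr$ exists. Let $n_i\to\infty$, $t_i>0$ and $\alpha\ge0$ satisfy $v_{n_i+j}/t_i\to\alpha$ for every $j\in\Z$.
\begin{enumerate}
\item $m_{n_i}/t_i\to\alpha\ell$ pointwise.
\item Assume {\bf HD-R}, and let $\theta=e^{\beta-\lambda}<1$. If $v_{n_i+j}/t_i\le\theta^{-j/2}$ for all large $i$ and all $j\ge0$, then the convergence holds in norm.
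\end{enumerate}
\end{lem}
\begin{proof}
Let $r_i=m_{n_i}/t_i$. By \eqref{eq:LE} and Fatou's lemma, $\liminf r_i\ge\alpha\ell$ pointwise. Suppose that a function $h\ge0$ satisfies $r_i(h)\to\alpha\ell(h)<\infty$. Dominated convergence then gives
\[
|r_i-\alpha\ell|(h)=(r_i-\alpha\ell)(h)+2(\alpha\ell-r_i)^+(h)\to0 .
\]
For part 1 take $h=Q^j(\cdot,o)$. Then $r_i(h)=v_{n_i+j}/t_i$ and $\ell(h)=1$. Any given state satisfies $h>0$ for a suitable $j$.

For part 2 take $h=G^\beta(\cdot,o)=\sum_j\theta^jQ^j(\cdot,o)$, which is bounded away from zero. The assumed bound gives $r_i(h)\to\alpha/(1-\theta)=\alpha\ell(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Since $v_n\ell=v_nB\ncr$ and $|w_n-v_nB|\le\|m_n-v_n\ell\|$, \eqref{eq:LE} yields
\begin{equation}\label{eq:upper}
w_n\|\mu_n-\ncr\|\le2\|m_n-v_n\ell\|\le2d_n+2\sum_{k\ge0}b_k|\nabla_kv_n| .
\end{equation}
In the other direction, let $\epsilon_k=\|\ncr\hat Q^k\|=B^{-1}\sum_{j\ge k}b_j$, which tends to zero. Then
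\begin{equation}\label{eq:lower}
d_{n+k}\le\|m_n\hat Q^k\|\le w_n\big(\epsilon_k+e^{\lambda k}\|\mu_n-\ncr\|\big).
\end{equation}
If $\mu$ is finitely supported, then $\mu\le C\sum_{k\le K}\ell_k$ for some $C$ and $K$. Hence $d_n\le C\sum_{k\le K}b_{n+k}$, and
\begin{equation}\label{eq:finsupp}
\sum_nd_n<\infty\quad\text{for finitely supported }\mu.
\end{equation}

\noindent\underline{Part 1.} Suppose that $\sum_{n\le N}d_n=o(W_N)$. Then $A_N=o(W_N)$, and $V_N\le W_N$. By Lemma \ref{lem:renewal}-1, $W_N^{-1}\sum_{n\le N}|\nabla_kv_n|\to0$ for each $k$. This quantity is at most $2$, and $b$ is summable. Summing \eqref{eq:upper} therefore gives convergence in weighted mean.

Conversely, given convergence in weighted mean, summing \eqref{eq:lower} gives $\limsup W_N^{-1}\sum_{n\le N}d_n\le\epsilon_k$ for every $k$. The last claim follows from \eqref{eq:finsupp}.

\smallskip\noindent\underline{Part 2.} By \eqref{eq:light}, $\limsup v_n^{1/n}\le\limsup w_n^{1/n}\le1$. Let $(n_i)$ enumerate the set given by Lemma \ref{lem:renewal}-2. Apply Lemma \ref{lem:local}-1 with $t_i=v_{n_i}$ and $\alpha=1$.

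\smallskip\noindent\underline{Part 3.} Necessity follows from Lemma \ref{lem:prelim}-1. For sufficiency we use the minimum principle from the proof of the renewal theorem in \cite{EFP}. We have $w_{n+1}/w_n\to1$. Let $\alpha=\liminf v_n/w_n$. Choose times $n_i'\to\infty$ such that $z_j=\lim_iv_{n_i'+j}/w_{n_i'+j}$ exists for all $j\in\Z$, and $z_0=\alpha$. Then
\[
z_j\ge\alpha,\qquad z_j\ge\sum_kf_kz_{j-k}.
\]
So $z_j=\alpha$ implies $z_{j-k}=\alpha$ whenever $f_k>0$. By aperiodicity, $z_j=\alpha$ for all sufficiently negative $j$. Let $n_i=n_i'-k_i$, where $k_i\to\infty$ slowly enough. Then $n_i\to\infty$ and $v_{n_i+j}/w_{n_i}\to\alpha$ for every $j\in\Z$.

By Lemma \ref{lem:local}-1, $\mu_{n_i}\to\alpha\ell$ pointwise. Tightness shows that $\alpha\ell$ has mass one, so $\alpha\ell=\ncr$. Along the full sequence, \eqref{eq:LE} and the definition of $\alpha$ give $\liminf\mu_n\ge\alpha\ell=\ncr$ pointwise. For probability measures this implies convergence in norm.

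\smallskip\noindent\underline{Part 4.} If $\|\mu_n-\ncr\|\to0$, then $w_{n+k}/w_n\to1$, and \eqref{eq:lower} gives $\limsup\gamma_n\le\epsilon_k$ for all $k$.

Conversely, let $\gamma_n\to0$. By the renewal theorem $u_n$ has a limit $u_\infty$. By \eqref{eq:pos} and the same theorem, $\lim Q^n(x,x)>0$ for some $x$. Irreducibility then gives $u_\infty>0$. Since $v_j\le A_n$ for $j\le n$, \eqref{eq:LE} gives $w_n\le d_n+BA_n$. Thus $d_n=o(A_n)$, and so $a_{n+1}=o(A_n)$. Consequently $v_{n-k}/A_n=(a*u)_{n-k}/A_n\to u_\infty$ for every fixed $k$. By dominated convergence, the right side of \eqref{eq:upper} is $o(A_n)$. As $w_n\ge v_n\sim u_\infty A_n$, we get $\|\mu_n-\ncr\|\to0$.

Finally, $u_\infty>0$ implies $\liminf w_n>0$ for every $\mu$. The last claim now follows from \eqref{eq:finsupp}. \qed

\subsection{Proof of Corollary \ref{cor:dich} and Theorem \ref{th:return}}
\begin{proof}[Proof of Corollary \ref{cor:dich}]
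The first case is Theorem \ref{th:main}-1. In the second take $o=y$, so that $B=\infty$ by Lemma \ref{lem:exist}. Since $Q^j(o,x)Q^n(x,o)\le u_{n+j}\le1$, the sequence $v$ is bounded by some $C$. For every $K$, \eqref{eq:LE} gives
\[
W_N\ge(V_N-CK)\sum_{k\le K}b_k .
\]
As $W_N\to\infty$ and $B=\infty$, it follows that $V_N/W_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:return}]
Let $\theta=e^{\beta-\lambda}$. Since $\ell Q\le\ell$,
\[
B\inf_xG^\beta(x,o)\le\sum_j\theta^j(\ell Q^j)(o)\le(1-\theta)^{-1}.
\]
So $\ncr$ exists.

1. Under \eqref{eq:light}, repeat the proof of Theorem \ref{th:main}-2. The second limit in Lemma \ref{lem:renewal}-2 supplies the bound needed in Lemma \ref{lem:local}-2. Thus $m_{n_i}/v_{n_i}\to\ell$ in norm, and $\mu_{n_i}\to\ncr$. Conversely, suppose that $\mu_n\to\ncr$ along a set of density one. Then $c_{n+1}/c_n\to e^{-\lambda}$ along this set, and $c_{n+1}/c_n\le1$ elsewhere. So $\limsup c_n^{1/n}\le e^{-\lambda}$, which is \eqref{eq:light}.

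2. In the proof of Theorem \ref{th:main}-3, tightness was used only to show that $\alpha\ell$ has mass one. This now follows from Lemma \ref{lem:local}-2, because $v_{n+j}/w_n\le w_{n+j}/w_n\le\theta^{-j/2}$ for all large $n$ and all $j\ge0$.

3. Necessity follows from part 1. Under \eqref{eq:light}, Lemma \ref{lem:prelim}-3 gives \eqref{eq:root}. Lemma \ref{lem:tauber} below, whose proof does not use this section, gives \eqref{eq:ratio}. Now apply part 2.
\end{proof}

\section{Proof of the Results of Section \ref{sec:fin}}\label{sec:pffin}
\subsection{Preliminary Results}
\begin{lem}\label{lem:tauber}
Assume {\bf HD-U}. If \eqref{eq:root} holds for some $\lambda>0$, then $\|\mu_np-e^{-\lambda}\mu_n\|\to0$. In particular, \eqref{eq:ratio} holds.
\end{lem}
\begin{proof}
Let $T=p^d$ and $\rho=e^{-\lambda d}$. Choose $\delta\in(0,\rho)$ such that $H=T-\delta I$ is nonnegative. Fix $0\le r<d$, and put
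\[
\eta=\mu p^r,\qquad C_n=\|\eta T^n\|=c_{nd+r},\qquad\alpha_k=\|\eta H^k\|.
\]
Then $C_n=\rho^ne^{o(n)}$. By the binomial theorem, $\pi_n(k)=\binom nk\delta^{n-k}\alpha_k/C_n$ is a probability distribution on $\{0,\dots,n\}$. For $0<z<1/\rho$,
\[
\sum_k\frac{\alpha_kz^k}{(1-\delta z)^{k+1}}=\sum_nC_nz^n<\infty .
\]
Hence $\limsup\alpha_k^{1/k}\le\rho-\delta$. With $s=1-\delta/\rho$ we obtain, uniformly in $k\le n$,
\[
\pi_n(k)\le e^{o(n)}\binom nks^k(1-s)^{n-k}.
\]
By Hoeffding's inequality, $\sum_k\pi_n(k)|k/n-s|\to0$. Since $\binom{n-1}k=(1-k/n)\binom nk$,
\[
\eta T^n-\rho\,\eta T^{n-1}=\frac\rho\delta\sum_{k=0}^n\Big(\frac kn-s\Big)\binom nk\delta^{n-k}\eta H^k .
\]
The norm of this measure is therefore $o(C_n)$, and $C_n\le C_{n-1}$. As $r$ was arbitrary, $\|\mu_np^d-e^{-\lambda d}\mu_n\|\to0$. The same holds with $d+1$ in place of $d$. The lemma follows from the identity
\[
e^{-\lambda d}(\mu_np-e^{-\lambda}\mu_n)=(\mu_np^{d+1}-e^{-\lambda(d+1)}\mu_n)-(\mu_np^d-e^{-\lambda d}\mu_n)p .\qedhere
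\]
\end{proof}

\subsection{Proof of Theorem \ref{th:all}}
The forward implication and the last assertion follow from Lemma \ref{lem:prelim}. Assume \eqref{eq:root}, and choose $\lambda_0<\beta'<\beta<\lambda$. By Lemma \ref{lem:tauber}, $c_{n+j}/c_n\le e^{-\beta j}$ for all large $n$ and all $j\ge0$. The function $V=G^{\beta'}\one$ tends to infinity, and for large $n$,
\[
\mu_n(V)=\sum_{j\ge0}e^{\beta'j}c_{n+j}/c_n\le(1-e^{\beta'-\beta})^{-1}.
\]
So $(\mu_n)$ is tight, and hence relatively compact in $\ell^1(S)$. By Lemma \ref{lem:tauber}, each of its limit points belongs to $\cQ_\lambda$. \qed

\subsection{Proof of Theorem \ref{th:analytic}}
\underline{Necessity.} The set $\{(\lambda,\nu):\nu\in\cQ_\lambda\}$ is closed in the Polish space $(0,\infty)\times\ell^1(S)$, and $\Lambda$ is its projection.

\smallskip\noindent\underline{Construction.} We build a tree in which each branch carries a QSD for exactly one parameter. Suppose that $A\ne\emptyset$, and let $\phi:\N^\N\to A$ be continuous and onto. For a word $s\in\N^n$ with $n\ge1$, let $\phi_-(s)$ and $\phi_+(s)$ be the infimum and supremum of $\phi$ over the sequences beginning with $s$. Put
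\[
\kappa_s=(\phi_-(s)-n^{-1/2})^+,\qquad\epsilon_s=(1-e^{-\kappa_s})e^{-2n\phi_+(s)} .
\]
The set $S$ consists of all finite words, including the empty word $o$, and of further states $y_{n,j}$ for $n\ge1$ and $1\le j\le2n$. The transitions are as follows.
\begin{itemize}
\item From $s\in\N^n$, $n\ge1$, the chain deletes the last letter with probability $e^{-\kappa_s}$. It moves to $y_{n,2n}$ with probability $\epsilon_s$, and otherwise to $o$.
\item From $y_{n,j}$ it moves to $y_{n,j-1}$, where $y_{n,0}=o$.
\item From $o$ it moves to each $x\in S$ with probability $p(o,x)>0$, and otherwise to $\Delta$.
\end{itemize}
From each starting state, $\sigma_o$ is bounded. Let
\[
F(\lambda)=E_o[e^{\lambda\tau_o},\tau_o<\td]=e^\lambda\sum_xp(o,x)E_x[e^{\lambda\sigma_o}].
\]
Take $p(o,y_{n,2n})=cn^{-2}e^{-2nL}$, with $c$ and the other $p(o,x)$ so small that $F(L)<1$. Then $p(o,\Delta)>0$, and $F(\lambda)=\infty$ for $\lambda>L$. Since $E_o[e^{\lambda\td}]=e^\lambda p(o,\Delta)\sum_{k\ge0}F(\lambda)^k$, the chain satisfies {\bf HD-1,2} with $\lcr=L$.

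\smallskip\noindent\underline{Reduction.} Fix $\lambda\in(0,L]$. We claim that $\cQ_\lambda\neq\emptyset$ if and only if there is a finite nonzero measure $\eta$ with
\begin{equation}\label{eq:eta}
\eta(o)=0,\qquad\eta(x)=e^\lambda(\eta p)(x)\quad\text{for }x\ne o .
\end{equation}
Define $Q$ and $\ell$ as in Section \ref{sec:pfinf}, for this $\lambda$. Then $\ell\le G^\lambda(o,\cdot)$ is finite, and $\ell Q=\ell-(1-F(\lambda))\delta_o$ as in \eqref{eq:ell}. If $\nu\in\cQ_\lambda$, then $\eta=\nu-\nu(o)\ell$ is nonnegative, as in Lemma \ref{lem:exist}. It satisfies $\eta Q=\eta+\nu(o)(1-F(\lambda))\delta_o$, so it is a nonzero solution of \eqref{eq:eta}. Conversely, given $\eta$, the finite measure $\eta+(1-F(\lambda))^{-1}(\eta Q)(o)\,\ell$ is $Q$-invariant. This proves the claim.

\smallskip\noindent\underline{Solutions of \eqref{eq:eta}.} Write $s|j$ for the first $j$ letters of $s$, and let $M(s)=\prod_{j=1}^ne^{\kappa_{s|j}-\lambda}$ for $s\in\N^n$. In terms of $\Theta(s)=\eta(s)/M(s)$, the equations read
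\[
\Theta(s)=\sum_{i\in\N}\Theta(si)\quad(s\neq o),\qquad\eta(y_{n,2n+1-j})=e^{\lambda j}\sum_{s\in\N^n}\epsilon_s\eta(s)\quad(1\le j\le2n).
\]
Apply Kolmogorov's extension theorem separately for each first letter. It gives a Borel measure $\Theta$ on $\N^\N$ in which the sequences beginning with $s$ have mass $\Theta(s)$. Then $\|\eta\|=\int H\,d\Theta$, where
\[
H(\omega)=\sum_{n\ge1}M(\omega|n)\Big(1+\epsilon_{\omega|n}\sum_{j=1}^{2n}e^{\lambda j}\Big).
\]
Each point mass $\Theta=\delta_\omega$ defines a solution. Hence $\cQ_\lambda\ne\emptyset$ if and only if $H(\omega)<\infty$ for some $\omega$.

Fix $\omega$ and let $t=\phi(\omega)>0$. By continuity, $\kappa_{\omega|n}\to t$ and $\phi_+(\omega|n)\to t$. So
\[
M(\omega|n)=e^{n(t-\lambda)+o(n)},\qquad\epsilon_{\omega|n}\sum_{j=1}^{2n}e^{\lambda j}=e^{2n(\lambda-t)+o(n)} .
\]
The $n$th term of $H(\omega)$ is thus $e^{n|\lambda-t|+o(n)}$, and $H(\omega)=\infty$ if $\lambda\ne t$.

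If $\lambda=t$, then $\kappa_{\omega|n}-\lambda\le-n^{-1/2}$ for large $n$, so $M(\omega|n)=O(e^{-\sqrt n})$. Also $\epsilon_{\omega|n}\le e^{-2n\lambda}$, so the factor in parentheses is bounded. Thus $H(\omega)<\infty$. We conclude that $\Lambda=\phi(\N^\N)=A$.

If $A=\emptyset$, omit the nonempty words from $S$. Then \eqref{eq:eta} forces $\eta=0$.

\smallskip\noindent\underline{Uniform aperiodicity.} Fix $\delta\in(0,e^{-L})$, and let $\Phi(\lambda)=-\ln(\delta+(1-\delta)e^{-\lambda})$. This is an increasing homeomorphism from $(0,\infty)$ onto $(0,-\ln\delta)$. The chain with matrix $\delta I+(1-\delta)p$ has the same QSDs as $p$, with $\lambda$ replaced by $\Phi(\lambda)$. Its absorption time is a sum of $\td$ independent geometric variables, and its MGF at $\Phi(\lambda)$ equals $E_x[e^{\lambda\td}]$. So its critical parameter is $\Phi(\lcr)$. It remains to apply the construction to $\Phi^{-1}(A)$ and $\Phi^{-1}(L)$. \qed

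\section{Examples}
\subsection{Failure of Convergence}
Both examples use a lacunary distribution, following the idea of Dyson's example. Let $k_0=1$ and $f_{k_i}=2^{-i-1}$ for $i\ge0$, where the $k_i$ are chosen inductively. Given $k_0,\dots,k_{i-1}$, let $\rho_i\in[\frac12,1)$ solve $\sum_{j<i}2^{-j-1}\rho_i^{-k_j}=1$. Choose $k_i\ge2k_{i-1}$ so large that
\begin{equation}\label{eq:lac}
\Big(\frac{1+\rho_i}2\Big)^n\le(n+1)^{-3}\quad\text{for all }n\ge\frac{k_i}{i+1}.
\end{equation}
Let $r=\delta_0+f*r$. Induction on $n$ gives $r_n\le\rho_i^n$ for $n<k_i$. In both examples $S=\Z_+$ and $\mu=\delta_0$.

\begin{xmpl}\label{ex:one}
Let $p(k,k-1)=1$ and $p(0,k-1)=2^{-k}f_k$ for $k\ge1$. The remaining mass at $0$ goes to $\Delta$. This is a cyclic transfer chain as in \cite[Section 6.2]{BJ}. We have $2^nP_0(\tau_0=n)=f_n$, and absorption occurs only from $0$. So $\lcr=\ln2$ is in the infinite MGF regime. Also $\lambda_0=0$, since $\td>x$ under $P_x$. By Theorem \ref{th:return}, $\mu_n\to\ncr$ along a set of density one.

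On the other hand, $\mu_n(0)=r_n/w_n$ and $2w_n\ge w_{n+1}\ge r_{n+1}\ge f_{n+1}$. By \eqref{eq:lac},
\[
\mu_{k_i-1}(0)\le2^{i+2}k_i^{-3}\to0 .
\]
So $\mu_n$ does not converge.
\end{xmpl}

\begin{xmpl}\label{ex:two}
Let $t_k=\sum_{j\ge1}2^{-j}f_{k+j}$, so that $2t_k=f_{k+1}+t_{k+1}$. Put $b_0=1$ and $b_k=(k+1)^{-2}+t_k$ for $k\ge1$. Then $b$ is summable, and $b_{k+1}+f_{k+1}\le2b_k$ for all $k\ge0$. Let $R$ be the matrix with entries
\[
R(k,k+1)=b_{k+1}/b_k,\qquad R(k,0)=f_{k+1}/b_k,
\]
and zeros elsewhere. Let $p=(I+R)/4$ on $S$. Its row sums are at most $3/4$, and {\bf HD-1,2,U} hold.

We have $bR=b$, so $b/\|b\|\in\cQ_{\ln2}$. Also $R^k(0,y)=b_yr_{k-y}$, so
\[
2^np^n(0,y)=b_y2^{-n}\sum_{k=0}^n\binom nkr_{k-y}.
\]
In particular $\sum_n2^np^n(0,0)=2\sum_kr_k=\infty$. Hence $\lcr=\ln2$ is in the infinite MGF regime, and $\ncr=b/\|b\|$.

Since $R^k(0,k)=b_k\ge(k+1)^{-2}$, we have $w_n\ge(n+1)^{-2}$. For $k_i/(i+1)\le n<k_i$, \eqref{eq:lac} now gives
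\[
\mu_n(y)\le(n+1)^2b_y\rho_i^{-y}\Big(\frac{1+\rho_i}2\Big)^n\le\frac{2^yb_y}{n+1}.
\]
Thus $\mu_n\to0$ pointwise along a set of upper density one.
\end{xmpl}

\subsection{Downward Skip-Free Chains}\label{sec:skip}
Let $S=\Z_+$ and $\Delta=-1$, and suppose that all downward jumps have size one. By \cite[Section 6.1]{BJ}, $\lambda_0=0$ and $\cQ_\lambda$ has exactly one element for each $\lambda\in(0,\lcr]$. Under {\bf HD-U}, Theorem \ref{th:all} shows that its domain of attraction consists exactly of the $\mu$ satisfying \eqref{eq:root}. The upward jumps need not be bounded.

\section{Results: Continuous-Time}
Let $(Y_t:t\ge0)$ be a chain on $S\cup\{\Delta\}$ which is irreducible on $S$ and has total jump rates at most $q/2<\infty$. Assume that its absorption time $\zeta$ has an exponential moment from some state. We can write $Y_t=X_{N_t}$, where $N$ is a Poisson process of rate $q$ and ${\bf X}$ is an independent chain with $p(x,x)\ge\frac12$. Put $\bar\lambda=q(1-e^{-\lambda})$. As $\zeta$ is a sum of $\td$ exponential variables,
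\begin{equation}\label{eq:mgfcts}
E_\mu[e^{\bar\lambda\zeta}]=E_\mu[e^{\lambda\td}].
\end{equation}
So ${\bf X}$ satisfies {\bf HD-1,2,U}. The generator $q(p-I)$ is bounded on $\ell^1(S)$, so $\cQ_\lambda$ is also the set of QSDs of $Y$ with absorption rate $\bar\lambda$. Below, $\lambda_0$ and $\lcr$ refer to ${\bf X}$.

\begin{thm}\label{th:cts}
Let $\lambda\in(\lambda_0,\lcr]$. For every initial distribution $\mu$, the following are equivalent.
\begin{enumerate}
\item $\dist\big(P_\mu(Y_t\in\cdot\mid\zeta>t),\cQ_\lambda\big)\to0$ as $t\to\infty$.
\item $-t^{-1}\ln P_\mu(\zeta>t)\to\bar\lambda$.
\item $\dist(\mu_n,\cQ_\lambda)\to0$.
\end{enumerate}
\end{thm}

Together with Section \ref{sec:skip}, this gives all domains of attraction for birth and death processes on $\Z_+$ with bounded rates, absorbed at $-1$.

\begin{proof}
$3\Rightarrow1$. The conditioned law of $Y_t$ is a mixture of the $\mu_k$, with weights proportional to $(qt)^kc_k/k!$. Each weight tends to zero, and $\dist(\cdot,\cQ_\lambda)$ is convex.

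$1\Rightarrow2$. We have $P_\mu(\zeta>t+1)/P_\mu(\zeta>t)\to e^{-\bar\lambda}$, and $P_\mu(\zeta>t)$ is monotone.

$2\Rightarrow3$. Let $w_k=e^{\lambda k}c_k$. By \eqref{eq:mgfcts} at parameters below $\lambda$, $\limsup w_k^{1/k}\le1$. Fix $\epsilon>0$. Given $n$, choose $t$ with $qe^{-\lambda}t=(1+\epsilon)n$, and let $Z$ be Poisson with this mean. Then
\[
E[w_Z]=e^{\bar\lambda t}P_\mu(\zeta>t)=e^{o(n)},\qquad E[w_Z^2]\le e^{o(n)} .
\]
By the Cauchy--Schwarz inequality, the event $Z\notin[n,(1+2\epsilon)n]$ contributes an exponentially small amount to $E[w_Z]$. On its complement $w_Z\le e^{2\epsilon\lambda n}w_n$, since $c_k$ is nonincreasing. Hence $\liminf w_n^{1/n}\ge e^{-2\epsilon\lambda}$. This proves \eqref{eq:root}, and Theorem \ref{th:all} applies.
\end{proof}

\section{Analysis of Random Walks on the Half-Line}
\subsection{The Model and Its Domains of Attraction}
Let $Z_n=\xi_1+\dots+\xi_n$ be an irreducible aperiodic random walk on $\Z$. Assume only that $E[e^{\theta\xi_1}]<1$ for some $\theta>0$. Let $S=\N$, and let $X_n=X_0+Z_n$ until it leaves $\N$, at which time it is absorbed.

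For $\theta\ge0$ let $\psi(\theta)=-\ln E[e^{\theta\xi_1}]$. This function is upper semicontinuous, is strictly concave where finite, and tends to $-\infty$. So it has a unique maximizer $\theta_*>0$, and it is continuous and increasing on $[0,\theta_*]$. For real $x\ge0$, put
\[
T(x)=\mu((x,\infty)),\qquad\theta_\mu=\liminf_{x\to\infty}\big(-x^{-1}\ln T(x)\big)\in[0,\infty].
\]

\begin{thm}\label{th:walk}
We have $\lcr=\psi(\theta_*)$, and $\cQ_\lambda$ has exactly one element $\nu_\lambda$ for each $\lambda\in(0,\lcr]$.
\begin{enumerate}
\item For $0<\theta<\theta_*$, $\mu$ is attracted to $\nu_{\psi(\theta)}$ if and only if $-x^{-1}\ln T(x)\to\theta$.
\item $\mu$ is attracted to the minimal QSD if and only if $\theta_\mu\ge\theta_*$.
\end{enumerate}
\end{thm}

In particular, the conditioned laws from a point always converge. We need none of the regularity used to derive exact asymptotics of $c_n$, as in \cite{Doney}. For Brownian motion with drift, sufficient tail conditions were given in \cite{MPS}.

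Pollett \cite{Pollett} studies the continuous-time walk on $\N$ that jumps down at rate $a$ and up at rate $b\in(0,a)$. With $\rho=\sqrt{b/a}$, its QSDs have absorption rates $a+b-ar-b/r$, for $r\in[\rho,1)$. He proves that $\mu(x+1)/\mu(x)\to r$ suffices for attraction when $r>\rho$, and that $\sum_xx\rho^{-x}\mu(x)<\infty$ suffices when $r=\rho$. He leaves open the rest of the critical case, and asks for a necessary and sufficient condition when $r>\rho$ \cite[Section 7]{Pollett}. Apply Theorems \ref{th:cts} and \ref{th:walk} with $q=2(a+b)$ and $r=e^{-\theta}$, so that $e^{-\theta_*}=\rho$. This answers both questions.

\begin{cor}
For this walk, $\mu$ is attracted to the QSD with index $r\in(\rho,1)$ if and only if $T(x)^{1/x}\to r$. It is attracted to the minimal QSD if and only if $\limsup T(x)^{1/x}\le\rho$.
\end{cor}

\subsection{Proof of Theorem \ref{th:walk}}
\underline{The hypotheses.} If the steps of a path are rearranged in decreasing order, the new path never goes below the lower of its endpoints. This gives {\bf HD-2} and {\bf HD-U}.

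Let $M_n=\max_{0\le k\le n}(-Z_k)$, so that $c_n=E[T(M_n)]$. If $0<\theta<\theta_\mu$ and $\theta\le\theta_*$, then $T(x)\le Ce^{-\theta x}$. Hence
\begin{equation}\label{eq:rwup}
c_n\le CE[e^{\theta Z_n}]=Ce^{-\psi(\theta)n}.
\end{equation}
A path with $Z_n\ge0$ has a cyclic shift that stays nonnegative. Cram\'er's theorem, which needs no moment assumption \cite[Corollary 2.2.19]{DZ}, therefore gives
\begin{equation}\label{eq:rwlow}
c_n\ge P(M_n=0)\ge n^{-1}P(Z_n\ge0)=e^{-\psi(\theta_*)n+o(n)} .
\end{equation}
Taking $\mu$ to be a point mass, we obtain {\bf HD-1} and $\lcr=\psi(\theta_*)$. Finally, $P_x(\td\le n)=P(M_n\ge x)\to0$ as $x\to\infty$, so $\lambda_0=0$.

\smallskip\noindent\underline{Existence and uniqueness.} Existence is Theorem \ref{th:BJ}-3, and uniqueness in the infinite MGF regime is Theorem \ref{th:BJ}-1. Let $\lambda$ be in the finite regime. Put $\chi=\inf\{n:Z_n<0\}$ and $h_k=E[e^{\lambda\chi},Z_\chi=-k]$. Then $\sum h_k=E_1[e^{\lambda\td}]\in(1,\infty)$. Rearranging a path from $0$ to $-1$ shows that $h_1>0$.

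Choose $z\in(0,1)$ with $\sum h_kz^k=1$, and note that $\sum kh_kz^k<\infty$. Let $U=\delta_0+h*U$. By the renewal theorem, $z^jU_j\to c\in(0,\infty)$. Splitting paths at the first time they attain their minimum gives
\[
z^xG^\lambda(x,y)=z^x\sum_{i=1}^{x\wedge y}U_{x-i}\,G^\lambda(1,y-i+1)\ \underset{x\to\infty}{\longrightarrow}\ c\sum_{i=1}^yz^iG^\lambda(1,y-i+1).
\]
All the limits in Theorem \ref{th:BJ}-2 are thus multiples of one measure. So $\cQ_\lambda$ has one element. By Theorem \ref{th:all}, it remains to express \eqref{eq:root} in terms of $T$.

\smallskip\noindent\underline{Change of measure.} For $0<\theta<\theta_*$, let $P^\theta$ have density $e^{\theta Z_n+\psi(\theta)n}$ on the first $n$ steps. Then
\[
e^{\psi(\theta)n}c_n=E^\theta[\Gamma_n],\qquad \Gamma_n=T(M_n)e^{-\theta Z_n}.
\]
Under $P^\theta$ the steps have mean $-m$, where $m=\psi'(\theta)>0$, and their MGF is finite near zero. So for each $\epsilon>0$, both $M_n/n$ and $-Z_n/n$ are within $\epsilon$ of $m$, outside an event of exponentially small probability. For large $n$ this gives
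\begin{equation}\label{eq:tilt}
e^{\psi(\theta)n}c_n\ge\tfrac12\,T((m+\epsilon)n)\,e^{\theta(m-\epsilon)n}.
\end{equation}

\smallskip\noindent\underline{Part 2.} We show that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\big(-n^{-1}\ln c_n\big)=\psi(\theta_\mu\wedge\theta_*).
\end{equation}
The inequality $\ge$ is trivial if $\theta_\mu=0$, and follows from \eqref{eq:rwup} otherwise. If $\theta_\mu\ge\theta_*$, the reverse inequality is \eqref{eq:rwlow}.

If $\theta_\mu<\theta_*$, take $\theta\in(\theta_\mu,\theta_*)$ and $\epsilon>0$ with $\theta(m-\epsilon)>\theta_\mu(m+\epsilon)$. Take $x_i\to\infty$ with $T(x_i)=e^{-(\theta_\mu+o(1))x_i}$, and let $n_i=\lfloor x_i/(m+\epsilon)\rfloor$. As $T$ is nonincreasing, \eqref{eq:tilt} gives $c_{n_i}\ge e^{-\psi(\theta)n_i}$ for large $i$. Letting $\theta\downarrow\theta_\mu$ proves \eqref{eq:liminf}. Thus \eqref{eq:light} holds if and only if $\theta_\mu\ge\theta_*$.

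\smallskip\noindent\underline{Part 1.} By \eqref{eq:liminf}, either side of the equivalence implies $\theta_\mu=\theta$, so we assume this. If $-x^{-1}\ln T(x)\to\theta$, then \eqref{eq:tilt} with $\epsilon\downarrow0$ and \eqref{eq:liminf} give \eqref{eq:root} for $\lambda=\psi(\theta)$.

Otherwise there are $\epsilon>0$ and $x_i\to\infty$ with $T(x_i)\le e^{-\theta(1+3\epsilon)x_i}$. Let $n_i=\lfloor(1+\epsilon)x_i/m\rfloor$. On the event $x_i\le M_{n_i}\le(1+2\epsilon)x_i$,
\[
\Gamma_{n_i}\le T(x_i)e^{\theta M_{n_i}}\le e^{-\theta\epsilon x_i}.
\]
The complement of this event has exponentially small $P^\theta$-probability. For $0<\eta<\theta/2$ we have $T(x)\le C_\eta e^{-(\theta-\eta)x}$, so $\Gamma_n\le C_\eta e^{-\eta Z_n}$. Hence
\[
E^\theta[\Gamma_n^2]\le C_\eta^2e^{n(\psi(\theta)-\psi(\theta-2\eta))}.
\]
As $\eta$ is arbitrary, $E^\theta[\Gamma_n^2]\le e^{o(n)}$. By the Cauchy--Schwarz inequality, $E^\theta[\Gamma_{n_i}]$ is exponentially small in $n_i$. So \eqref{eq:root} fails for $\lambda=\psi(\theta)$. \qed

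\end{document}
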